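\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ad}{\widehat{A}}
\newcommand{\Bd}{\widehat{B}}
\newcommand{\fd}{\hat{f}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
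\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Selmer groups, maximal isotropic subgroups, and the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11R34, 14G25, 14K15}
\keywords{Selmer group, maximal isotropic, Kummer image, local duality,
Haar measure, product formula}

\begin{abstract}
Poonen and Rains realized the Selmer group of a suitable self-dual isogeny,
modulo its locally trivial classes, as the intersection of two maximal
isotropic subgroups of a locally compact quadratic module. We prove their
theorem, for all global fields and with inseparable isogenies included,
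without the local duality theorem of Tate and Milne for abelian varieties.
The failure of maximality at a place $v$ is controlled by a positive integer.
A comparison of volumes shows that this integer is $|c|_v$ for an element $c$
of the global field that does not depend on $v$, so the product formula makes
it equal to $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selmer groups and local duality}

B.~Poonen and E.~Rains \cite{PR12} based their model for the distribution of
Selmer groups on a structure theorem. Let $\lambda\colon A\to\Ad$ be a
self-dual isogeny over a global field $k$, either of odd degree or attached to
a symmetric line bundle. The restricted product of the groups
$\HH^1(k_v,A[\lambda])$ then carries a quadratic form. Their theorem says that
the global classes form one maximal isotropic subgroup, that the classes of
local points form another, and that the two meet in
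$\Sel_\lambda A/\Sha^1(k,A[\lambda])$. This is \cite[Theorem~4.14]{PR12}, or
Theorem~4.13 in the version of April~10, 2011, whose numbering we use from now
on. It appears below as Theorem~\ref{T:main}.

The original proof rests on two duality theories. One is the theory for finite
group schemes, which gives the nondegeneracy of the form and the maximality of
the global classes. The other is local duality for abelian varieties, due to
J.~Tate \cite{Tate} and J.~S.~Milne \cite{Milne70}, which gives the maximality
of the classes of local points. The second has separate proofs over
archimedean fields, $p$-adic fields, and fields of characteristic $p$
\cite[I.3.7, I.3.4, III.7.8]{ADT}. In the last case it builds on the first
theory, and uses N\'eron models to pass to abelian varieties with semistable
reduction; see Milne's account in \cite{Milne25}.

Our observation is that the product formula can replace the second theory.
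After a field extension of degree prime to $\ell$, multiplication by a prime
$\ell$ is a closed chain of isogenies of degree $\ell$. Each link has a defect
at $v$: the index of its Kummer image in the annihilator of the dual Kummer
image. By Fubini's theorem, the defect is a ratio of volumes of abelian
varieties times the absolute value of an element of $k^\times$. The volumes
cancel around the chain. What remains is an element $c\in k^\times$ such that
every $|c|_v$ is a positive integer, so all the defects are $1$.

This takes two short lemmas and a proposition
(Sections~\ref{S:prime} and~\ref{S:product}), and it treats all places at
once. It needs no N\'eron models, no semistable reduction, and nothing about
$A(k_v)$ except that it is a compact Lie group over $k_v$. Three smaller inputs
of \cite{PR12} are not needed either: Lang's theorem, the continuity of
nonabelian connecting maps, and the companion paper \cite{PR11}. We do quote
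duality for finite group schemes, including the Poitou--Tate theorem, as
\cite{PR12} does.

\subsection{Earlier work}

The ideas that we borrow are these.
\begin{itemize}
\item Over $p$-adic fields it is classical to finish the proof of duality by
counting, using Tate's Euler characteristic formula \cite[I.\S3]{ADT}. Our
volumes replace that count, and they still make sense when the groups are
infinite.
\item For separable isogenies, J.~W.~S.~Cassels \cite{Cassels} and Tate
\cite[I.\S7]{ADT} related the sizes of Kummer images to volumes, and used the
product formula, in proving the isogeny invariance of the conjecture of Birch
and Swinnerton-Dyer. There local duality is an input. We know of no earlier
argument that deduces it from the product formula.
\item The quadratic form, and the cocycle calculation in
Proposition~\ref{P:q}, are due to Yu.~Zarhin \cite{Zarhin}. The remark after
\cite[Proposition~2.9]{PR11} points out that his calculation works with
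\v{C}ech cochains. Our proof that the form vanishes on Kummer classes is the
argument of \cite[Proposition~4.8]{PR12}, written for one point at a time; for
elliptic curves the result goes back to C.~O'Neil \cite{ONeil}. We treat the
global classes as in \cite{PR12}.
\end{itemize}
Among later developments, A.~Morgan and A.~Smith \cite[\S5]{MS} study theta
groups of finite Galois modules. J.~Shu \cite{Shu} treats abelian varieties
with extra endomorphisms, again taking the annihilators of Kummer images from
local duality. T.~Suzuki \cite{Suzuki} extends that duality to perfect residue
fields, by descent from the semistable case.

\section{Cohomology of finite group schemes}

\subsection{Notation}

Cohomology is fppf cohomology, and $\Br F=\HH^2(F,\G_m)$. Finite group schemes
are commutative, and $M^D$ is the Cartier dual of $M$. A class in
$\HH^1(F,M)$ is represented by some $a\in M(F'\otimes_F F')$ with
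$a_{12}+a_{23}=a_{13}$, where $F'/F$ is a finite extension and subscripts
indicate pullbacks along projections.

For an isogeny $f\colon G\to G'$ of smooth commutative $F$-groups with kernel
$M$, let $\delta_f\colon G'(F)\to\HH^1(F,M)$ send $y$ to the class of the
torsor $f^{-1}(y)$. Its image $W_f$, the \defi{Kummer image}, is the kernel of
the natural map $\iota\colon\HH^1(F,M)\to\HH^1(F,G)$. We write $\pm$ for signs
that depend only on conventions; they do not affect annihilators.

Throughout, $k$ is a global field. For a place $v$, let $|\cdot|_v$ be the
modulus of the completion $k_v$, so that $\prod_v|c|_v=1$ for $c\in k^\times$.
If $v$ is nonarchimedean, $\calO_v$ is the ring of integers of $k_v$.

\subsection{Results quoted}

Apart from basic facts about group schemes, dual abelian varieties and Haar
measure, we use the following standard results.

\begin{enumerate}[\upshape (D1)]
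\item \emph{Brauer groups.} For a local field $K$ there is an injection
$\inv_K\colon\Br K\to\Q/\Z$, and $\inv_K\circ\cores=\inv_{K'}$ for finite
separable $K'/K$. The local invariants of an element of $\Br k$ have sum $0$
\cite[Chapters VI, VII]{CF}.

\item \emph{Local duality.} Let $M$ be a finite group scheme over $k_v$. The
pairing $\inv(\xi\cup\eta)$ puts the locally compact groups $\HH^1(k_v,M)$ and
$\HH^1(k_v,M^D)$ in Pontryagin duality
\cite[I.2.3, I.2.13(a), III.6.10]{ADT}. If $M$ comes from a finite flat group
scheme over $\calO_v$, then $\HH^1(\calO_v,M)$ and $\HH^1(\calO_v,M^D)$ are
exact annihilators \cite[III.1.4, III.7.2]{ADT}. Over $k_v$, the maps
$\delta_f$ above are continuous and open \cite[\S1.4]{Ces}.

\item \emph{Poitou--Tate.} Let $M$ be a finite group scheme over $k$. Form the
restricted product of the $\HH^1(k_v,M)$ relative to the subgroups
$\HH^1(\calO_v,M)$, which are defined for almost all $v$, and do the same for
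$M^D$. The images of $\HH^1(k,M)$ and $\HH^1(k,M^D)$ are exact annihilators
for the sum of the local pairings \cite[I.4.10]{ADT}, \cite[4.11]{GA}.
\end{enumerate}

By (D2), the Kummer image of an isogeny of abelian varieties over $k_v$ is
compact and open.

\section{Annihilators of Kummer images}

\subsection{The Tate pairing}

Let $A$ be an abelian variety over a field $F$. The Barsotti--Weil formula
identifies a point $y\in\Ad(F)$ with a commutative extension $\calE_y$ of $A$
by $\G_m$. Write $x\mapsto(x,y)$ for its connecting homomorphism
$\HH^1(F,A)\to\Br F$.

Let $f\colon A\to B$ be an isogeny with kernel $M$. The dual isogeny
$\fd\colon\Bd\to\Ad$ is pullback of extensions, so $(fx,z)=(x,\fd z)$. Every
extension $f^*\calE_z$ has a canonical splitting over $M$. When $\fd z=0$,
this splitting is a character of $M$, and this is the usual identification
$\ker\fd=M^D$. The following compatibility is well known.

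\begin{lemma}\label{L:cup}
If $\xi\in\HH^1(F,M)$ and $y\in\Ad(F)$, then
$(\iota\xi,y)=\pm\,\xi\cup\delta_{\fd}(y)$.
\end{lemma}

\begin{proof}
Choose $F'/F$ so that $\xi$ is given by a cocycle $a$ and $y=\fd z$ with
$z\in\Bd(F')$. Over $F'$, let $s$ be the canonical splitting of
$\calE_y=f^*\calE_z$ over $M$. The character $s_2/s_1$ corresponds to
$z_2-z_1$, so it represents $\pm\delta_{\fd}(y)$. The lift $s_1(a)$ of $a$ has
coboundary
\[
  s_1(a_{12})\,s_2(a_{23})\,s_1(a_{13})^{-1}=(s_2/s_1)(a_{23}),
\]
which is the cup product of the cocycles $s_2/s_1$ and $a$.
\end{proof}

Now let $A$, $B$ and $f$ be defined over $k$, and put
\[
  N_v(A):=\{x\in\HH^1(k_v,A):(x,y)=0\text{ for all }y\in\Ad(k_v)\}.
\]
Then $f$ maps $N_v(A)$ to $N_v(B)$; call the kernel $N_v(A)[f]$. Over $k_v$,
Lemma~\ref{L:cup} says that $W_{\fd}^\perp=\iota^{-1}(N_v(A))$. Since $\iota$
has kernel $W_f$ and image $\HH^1(k_v,A)[f]$, we obtain
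\begin{equation}\label{E:defect}
  W_f\subseteq W_{\fd}^\perp
  \qquad\text{and}\qquad
  W_{\fd}^\perp/W_f\simeq N_v(A)[f].
\end{equation}
Our goal is to prove that $N_v(A)=0$.

\subsection{Isogenies of prime degree}\label{S:prime}

\begin{definition}
A finite $k$-group scheme $M$ is \defi{elementary} if it is isomorphic to the
kernel of one of the following isogenies $g\colon G\to G$:
\begin{enumerate}[\upshape (i)]
\item $t\mapsto t^\ell$ on $\G_m$, where $\ell\ne\Char k$ is a prime and $k$
contains all $\ell$th roots of unity;
\item $t\mapsto t^p$ on $\G_m$, or $t\mapsto t^p-t$ on $\G_a$, or
$t\mapsto t^p$ on $\G_a$, where $p=\Char k>0$.
\end{enumerate}
\end{definition}

These kernels are $\mu_\ell\simeq\Z/\ell\Z$, $\mu_p$, $\Z/p\Z$ and $\alpha_p$,
so $M^D$ is elementary if $M$ is. Fix such presentations of $M$ and $M^D$ over
$k$, and write $G$ additively.

Let $K=k_v$. Since $\HH^1(K,G)=0$, the map $\delta_g$ identifies the
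topological groups $G(K)/gG(K)$ and $\HH^1(K,M)$. The map $g$ is proper on
$G(K)$, so it pushes a Haar measure on $G(K)$ forward to one on $gG(K)$. Let
$m$ be the quotient Haar measure on $\HH^1(K,M)$. Thus, for continuous
$\varphi$ of compact support,
\begin{equation}\label{E:m}
  \int_{G(K)}\varphi(x)\,dx
  =\int_{G(K)/gG(K)}\left(\int_{G(K)}\varphi(x+g(t))\,dt\right)dm(x),
\end{equation}
where $dx$ and $dt$ are the same Haar measure. We also write $m$ for the
corresponding measure on $\HH^1(K,M^D)$.

For positive real numbers $a_v$ and $b_v$ indexed by the places of $k$, write
$a_v\sim b_v$ if there is a \emph{single} $c\in k^\times$ such that
$a_v=|c|_v\,b_v$ for \emph{every} $v$.

\begin{lemma}\label{L:dual measure}
Let $M$ be elementary. For any compact open subgroups
$U_v\subseteq\HH^1(k_v,M^D)$, we have $m(U_v)\,m(U_v^\perp)\sim1$.
\end{lemma}

\begin{proof}
Taking annihilators reverses inclusions and preserves indices. So the product
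is independent of $U_v$, and we may choose $U_v$ as we please.

In case (i), take $U_v=0$. The map $g$ is $\ell$-to-$1$ and multiplies $dt/t$
by $\ell$, so each point of $K^\times/K^{\times\ell}$ has mass
$|\ell|_v/\ell$. This group has order $\ell^2/|\ell|_v$, for archimedean $v$
too. Hence the product is $|\ell|_v$.

In case (ii), $M$ comes from $\F_p$, and we take $U_v=\HH^1(\calO_v,M^D)$. By
(D2) and the vanishing of $\HH^1(\calO_v,G)$, we have
$U_v^\perp=\HH^1(\calO_v,M)=\delta_g(G(\calO_v))$. Let $\varphi$ be the
indicator function of $G(\calO_v)$. Since $g(t)\in G(\calO_v)$ exactly when
$t\in G(\calO_v)$, formula \eqref{E:m} gives $m(U_v^\perp)=1$. In the same way
$m(U_v)=1$.
\end{proof}

On each abelian variety $A$ over $k$, fix a nonzero invariant differential
form $\omega_A$ of top degree, and put $\vol_v A:=\int_{A(k_v)}|\omega_A|_v$.

\begin{lemma}\label{L:volume}
Let $f\colon A\to B$ be an isogeny of abelian varieties over $k$ whose kernel
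$M$ is elementary. Its Kummer images over the fields $k_v$ satisfy
$m(W_f)\sim\vol_v B/\vol_v A$.
\end{lemma}

\begin{proof}
Let $H:=(A\times G)/M$, with $M$ embedded diagonally. The maps
$\beta(a,t)=f(a)$ and $\pi(a,t)=g(t)$ give exact sequences of smooth
$k$-groups
\[
  0\to G\to H\xrightarrow{\ \beta\ }B\to0,
  \qquad
  0\to A\to H\xrightarrow{\ \pi\ }G\to0.
\]
We will integrate one function on $H(K)$ along both fibrations.

The fiber of $A\times G\to H$ over $h\in H(K)$ is an $M$-torsor that maps
equivariantly to $f^{-1}(\beta h)$ and to $g^{-1}(\pi h)$. Hence
$\delta_f(\beta h)=\delta_g(\pi h)$. Also $\beta$ is surjective on $K$-points,
because $\HH^1(K,G)=0$. So the open subgroup $U:=\pi(H(K))$ of $G(K)$, which
contains $gG(K)$, satisfies $U/gG(K)=W_f$.

Choose a continuous function $\varphi\ge0$ with compact support in $U$ such
that
\[
  \int_{G(K)}\varphi(x+g(t))\,dt=1\qquad\text{for all }x\in U.
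\]
(Take one that is positive on a compact set mapping onto the compact group
$W_f$, and divide it by this integral.) By \eqref{E:m}, we have
$\int_U\varphi=m(W_f)$.

Let $\omega_G$ be $dt$ or $dt/t$, and use the Haar measure $|\omega_G|_v$ on
$G(K)$. The two sequences give invariant forms
$\omega=\omega_G\wedge\omega_B$ and $\omega'=\omega_A\wedge\omega_G$ of top
degree on $H$. Fubini's theorem for the submersions $\beta$ and $\pi$
(see \cite[Chapter~II]{Weil}) yields
\[
  \int_{H(K)}(\varphi\circ\pi)\,|\omega|_v=\vol_v B,
  \qquad
  \int_{H(K)}(\varphi\circ\pi)\,|\omega'|_v=m(W_f)\,\vol_v A.
\]
Both forms are nonzero and defined over $k$, so $\omega'=c\,\omega$ for some
$c\in k^\times$.
\end{proof}

\subsection{The product formula}\label{S:product}

\begin{proposition}\label{P:vanishing}
For every abelian variety $A$ over $k$ and every place $v$, we have
$N_v(A)=0$. Consequently $W_{\fd}^\perp=W_f$ over $k_v$, for every isogeny $f$
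of abelian varieties over $k$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by \eqref{E:defect}. Since
$\HH^1(k_v,A)$ is torsion, it suffices to prove that $N_v(A)[\ell]=0$ for each
prime $\ell$.

Suppose first that $A[\ell]$ has a filtration with elementary quotients. Then
multiplication by $\ell$ is a composition of isogenies with elementary kernels
\[
  A=A_0\xrightarrow{f_1}A_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}A_n=A.
\]
Put $r_v(A):=\vol_v A/\vol_v\Ad$. For each $f=f_i$, we apply \eqref{E:defect},
then Lemma~\ref{L:dual measure}, and then Lemma~\ref{L:volume} for both $f$
and $\fd$:
\[
  \#N_v(A_{i-1})[f]
  =\frac{m(W_{\fd}^\perp)}{m(W_f)}
  \sim\frac{1}{m(W_f)\,m(W_{\fd})}
  \sim\frac{r_v(A_{i-1})}{r_v(A_i)}.
\]
The product over $i$ telescopes. So there is $c\in k^\times$ such that
\[
  \prod_{i=1}^n\#N_v(A_{i-1})[f_i]=|c|_v\qquad\text{for all }v.
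\]
The left side is a positive integer and $\prod_v|c|_v=1$, so every factor is
$1$. Thus each $f_i$ is injective on $N_v(A_{i-1})$, and $N_v(A)[\ell]=0$.

We reduce the general case to this one by passing to a Sylow subgroup. A
simple finite $k$-group scheme is \'etale, or has \'etale dual, or is
$\alpha_p$: outside the first two cases, Frobenius and Verschiebung both
vanish (see \cite[Chapter~IV]{DG}). Choose a finite Galois extension of $k$
that contains the $\ell$th roots of unity and splits all the \'etale groups
among the composition factors of $A[\ell]$ and their duals. Let $k'$ be the
fixed field of a Sylow $\ell$-subgroup. An $\ell$-group acts unipotently on a
finite $\F_\ell$-vector space, so over $k'$ the group $A[\ell]$ has a
filtration with elementary quotients. Since $\ell\nmid[k':k]$, some place
$w\mid v$ has $\ell\nmid[k'_w:k_v]$.

Let $x\in N_v(A)[\ell]$, and write $x=\iota\xi$ with
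$\xi\in\HH^1(k_v,A[\ell])$. For $y\in\Ad(k'_w)$, the projection formula and
Lemma~\ref{L:cup} give
\[
  \cores(\res\xi\cup\delta_\ell(y))=\xi\cup\delta_\ell(\Tr y)
  =\pm(x,\Tr y)=0.
\]
Corestriction is injective on $\Br k'_w$ by (D1). So $\res x$ lies in
$N_w(A_{k'})[\ell]$, which is $0$ by the first case. Then
$[k'_w:k_v]\,x=\cores\res x=0$, and $x=0$.
\end{proof}

\begin{remark}
Proposition~\ref{P:vanishing} is the injectivity half of the theorem of Tate
and Milne, for abelian varieties that come from a global field. Nothing more
of that theorem is needed below.
\end{remark}

\section{The Selmer group as an intersection}

\subsection{The quadratic form}

A \defi{quadratic form} is a map $q$ of abelian groups such that
$b(x,y):=q(x+y)-q(x)-q(y)$ is bilinear and $q(nx)=n^2q(x)$ for $n\in\Z$. A
subgroup is \defi{maximal isotropic} if it is its own annihilator under $b$
and $q$ vanishes on it.

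Let $\lambda\colon A\to\Ad$ be a self-dual isogeny over $k$, and put
$M:=A[\lambda]$. Self-duality identifies $M$ with $M^D$, by the alternating
Weil pairing $e\colon M\times M\to\G_m$. For each field $F\supseteq k$ we get
a symmetric cup product on $\HH^1(F,M)$ with values in $\Br F$. Following
\cite[\S4.1]{PR12}, we define $q\colon\HH^1(F,M)\to\Br F$ in two cases.

\begin{enumerate}[\upshape I.]
\item If $\deg\lambda$ is odd, put $q(\xi):=-\frac12(\xi\cup\xi)$, where $2$
is inverted modulo $\deg\lambda$.
\item Suppose that $\lambda(x)=\tau_x^*\LL\otimes\LL^{-1}$ for a line bundle
$\LL$ on $A$ with $[-1]^*\LL\simeq\LL$, where $\tau_x$ is translation by $x$.
The \defi{theta group} $\calH$ consists of the automorphisms of the total
space of $\LL$ that are linear on fibers and cover a translation. It is a
central extension
\[
  1\to\G_m\to\calH\to M\to0
\]
with commutator pairing $e$ \cite[pp.~44--46]{Mumford}. Let $q$ be its
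connecting map. Explicitly, a cocycle $a$ lifts to some
$\tilde a\in\calH(F'\otimes_FF')$, since an Artinian ring has trivial Picard
group, and $q(a)$ is the class of
$\partial\tilde a:=\tilde a_{12}\tilde a_{23}\tilde a_{13}^{-1}$.
\end{enumerate}
In both cases $q$ commutes with extension of $F$.

\begin{proposition}\label{P:q}
The map $q$ is a quadratic form whose bilinear pairing is $\pm\cup$, and it
vanishes on $W_\lambda$.
\end{proposition}

\begin{proof}
In Case~I the first assertion is clear, and the second follows from
Lemma~\ref{L:cup} because $\iota(W_\lambda)=0$.

In Case~II, let $\tilde a$ and $\tilde a'$ lift cocycles $a$ and $a'$. Moving
$\tilde a'_{12}$ past $\tilde a_{23}$ gives
\[
  \partial(\tilde a\tilde a')
  =\tilde a_{12}\tilde a'_{12}\tilde a_{23}\tilde a'_{23}
   (\tilde a'_{13})^{-1}\tilde a_{13}^{-1}
  =e(a'_{12},a_{23})^{\pm1}\,\partial\tilde a\;\partial\tilde a',
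\]
so $b=\pm\cup$. An isomorphism $[-1]^*\LL\simeq\LL$ induces an automorphism of
$\calH$ that fixes $\G_m$ and acts as $-1$ on $M$, so $q(-\xi)=q(\xi)$. Hence
$b(\xi,\xi)=2q(\xi)$, and $q(n\xi)=n^2q(\xi)$ by induction.

Let $y\in\Ad(F)$, and let $\mathscr{P}_y$ be the corresponding line bundle on
$A_F$. Choose a finite extension $F'/F$ and $x\in A(F')$ with $\lambda x=y$.
Over $F'$ there is then a bundle isomorphism
$\psi\colon\LL\otimes\mathscr{P}_y\to\LL$ covering $\tau_x$. The element
$\psi_1\psi_2^{-1}$ of $\calH(F'\otimes_FF')$ lifts the cocycle $x_1-x_2$,
which represents $\pm\delta_\lambda(y)$. Its coboundary is $1$, so
$q(\delta_\lambda(y))=0$.
\end{proof}

\subsection{Global fields}

Let $W_v\simeq\Ad(k_v)/\lambda A(k_v)$ be the Kummer image of $\lambda$ over
$k_v$, and put
\[
  V:=\sideset{}{'}\prod_v\bigl(\HH^1(k_v,M),\HH^1(\calO_v,M)\bigr),
  \qquad W:=\prod_vW_v,
  \qquad Q((\xi_v)_v):=\sum_v\inv q(\xi_v).
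\]
Let $Z$ be the image and $\Sha^1(k,M)$ the kernel of $\HH^1(k,M)\to V$. The
\defi{Selmer group} $\Sel_\lambda A$ is the kernel of
$\HH^1(k,M)\to\prod_v\HH^1(k_v,A)$.

\begin{theorem}[Poonen--Rains]\label{T:main}
Let $A$ be an abelian variety over a global field $k$, and let
$\lambda\colon A\to\Ad$ be a self-dual isogeny as in Case~I or Case~II.
\begin{enumerate}[\upshape (a)]
\item The group $V$ is locally compact and second-countable, and it contains
$W$ as a compact open subgroup. The map $Q$ is a continuous quadratic form
whose pairing identifies $V$ with its Pontryagin dual.
\item Both $W$ and $Z$ are maximal isotropic in $(V,Q)$, and $Z$ is discrete.
\item Localization induces an isomorphism
$\Sel_\lambda A/\Sha^1(k,A[\lambda])\simeq Z\cap W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{P:vanishing} and~\ref{P:q} show that
\begin{equation}\label{E:local}
  W_v^\perp=W_v\qquad\text{and}\qquad q|_{W_v}=0\qquad\text{for all }v.
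\end{equation}
\begin{enumerate}[\upshape (a)]
\item For almost all $v$, the isogeny $\lambda$ extends to a self-dual isogeny
of abelian schemes over $\calO_v$. Then $\Ad(k_v)=\Ad(\calO_v)$, so
$W_v\subseteq\HH^1(\calO_v,M)$. Each side is its own annihilator, by
\eqref{E:local} and (D2), so they are equal.

Thus $V$ is the restricted product of self-dual groups relative to the compact
open subgroups $W_v=W_v^\perp$. It is therefore locally compact and self-dual,
with $W$ compact and open. By \eqref{E:local}, the sum defining $Q$ is finite
and $Q|_W=0$. On a coset $\xi+W$, the function $Q(\xi+w)-Q(\xi)$ is the pairing
of $w$ with $\xi$, so $Q$ is continuous. Finally, $W$ is second-countable,
being a quotient of $\prod_v\Ad(k_v)$, and its dual $V/W$ is therefore
countable. So $V$ is second-countable.

\item For $W$ this is \eqref{E:local}. We have $Z^\perp=Z$ by (D3), and
$Q|_Z=0$ by (D1) applied to the elements $q(\xi)\in\Br k$. The group $Z$ is
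closed, since it is an annihilator. It is countable, since there are only
countably many cocycles over finite extensions of $k$. By Baire's theorem it
is discrete.

\item The kernel of $\HH^1(k_v,M)\to\HH^1(k_v,A)$ is $W_v$, so
$\Sel_\lambda A$ is the preimage of $W$ in $\HH^1(k,M)$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
Let $E$ be an elliptic curve with origin $O$, let $p\ne\Char k$ be a prime, and
take $\LL=\mathscr{O}(pO)$, so that $\lambda$ is multiplication by $p$. The
determinant of the action of $\calH$ on the $p$-dimensional space
$\HH^0(E,\LL)$ restricts to $t\mapsto t^p$ on $\G_m$. Hence
$(\partial\tilde a)^p=\partial(\det\tilde a)$, and $Q$ takes values in
$\frac1p\Z/\Z\simeq\F_p$.

Also $\Sha^1(k,E[p])=0$, by the argument of \cite[Proposition~3.3]{PR12},
which we recall. By Chebotarev's theorem, a locally trivial class vanishes
over $k(E[p])$. It therefore comes from the group
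$\Gal(k(E[p])/k)\subseteq\GL_2(\F_p)$, and by Chebotarev's theorem again it
vanishes on every cyclic subgroup. A Sylow $p$-subgroup has order $1$ or $p$,
so the class is $0$.

Thus $\Sel_pE$ is itself $Z\cap W$, inside a quadratic space over $\F_p$.
\end{example}

\end{document}
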